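# Neumann Laplacians with exactly preassigned spectrum generated by periodic systems of traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which sets can be the spectrum of the Neumann Laplacian in a connected periodic domain of $\mathbb R^n$, $n\ge2$. Given finitely many bounded open intervals with disjoint closures in $(0,\infty)$, we construct a domain whose spectrum is exactly their complement in $[0,\infty)$. Thus the gap edges are attained, not approximated, and there are no further gaps at any energy. For $n\ge3$ the domain is the whole space with finitely many screens per period cell. For $n=2$ finitely many screens give the required spectrum on an arbitrary bounded interval, and a comb-like boundary gives it on the whole half-line. We also state a consequence for 2D photonic crystals.

## Introduction

The spectrum of a periodic elliptic operator consists of bands, which may be separated by gaps [11]. Waves with frequencies in a gap do not travel through the medium. In the design of photonic and acoustic crystals one therefore wants gaps at given places and nowhere else.

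We consider this problem for the Neumann Laplacian in a periodic domain. Let
$$0<\alpha_1<\beta_1<\dots<\alpha_m<\beta_m<\infty,\qquad \Sigma=[0,\infty)\setminus\bigcup_{j=1}^m(\alpha_j,\beta_j).$$
Our main result (Theorem 1.1) is that for $n\geq3$ one can remove from $\mathbb R^n$ a periodic system of screens, finitely many per cell, so that the remaining domain is connected and its spectrum **equals** $\Sigma$. Theorem 1.2 treats $n=2$.

Khrabustovskyi and Khruslov [8] showed that an $\varepsilon$-periodic family of traps with small holes opens exactly one gap in a given interval $[0,L]$, and that this gap tends to a preassigned interval as $\varepsilon\to0$. This was extended to $m$ gaps in [6], and to resonators with thick walls in [9], where the spectrum is described on $[0,\Lambda\varepsilon^{-2}]$. In these works the edges are prescribed only in the limit, and further gaps at high energy are not excluded. Exact results are known on graphs: the left edges of the first $m$ gaps can be prescribed for quantum graphs [7], and the whole spectrum for weighted discrete graphs [10].

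Excluding high gaps is a problem of Bethe–Sommerfeld type. Periodic Schrödinger operators in dimension $n\ge2$ have finitely many gaps [13], but this can fail when the principal part is perturbed [1]. Positive results are known for separable permittivities [15] and for some quantum graphs [4]. We know of no earlier perforated domain for which the number of gaps is proved to be finite and non-zero.

Several of our tools are borrowed. The traps come from [8]. Passing from approximate to exact spectral data by a topological argument goes back to [3, 5]. Lemma 2.3 is a Bloch-wave version of the Gaussian beam construction [2, 14], and the comb in Section 3 follows [5]. Covering a half-line by sums of spectra is familiar from separable problems.

The new step is the way these tools remove all high gaps. We stack identical layers and join them by holes in planes of mirror symmetry. The spectrum then contains exact shifted copies of the spectrum of one planar domain, whatever the holes are. Two focusing mirrors per cell make the high gaps of that domain so short that, for a suitable thickness of the layers, the copies cover each other's gaps.

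Section 1 describes the domains and states the results. Section 2 proves Theorem 1.1. Section 3 deals with the plane and with photonic crystals.

## 1. Setting of the problem and the main results

For an open set $X\subset\mathbb R^n$, the Neumann Laplacian $\mathcal A_X$ is the operator in $L_2(X)$ associated with the form
$$\eta[u,v]=\int_X\nabla u\cdot\nabla\bar v\,dx,\qquad \operatorname{dom}\eta=H^1(X).$$
We call $X$ periodic if it is invariant under a lattice of rank $n$.

A *window of conductance* $c$ in a flat screen in $\mathbb R^d$ is an open $(d-1)$-dimensional disc, removed from the screen, of radius
$$r=\exp\Big(-\frac{\pi}{2c}\Big)\quad(d=2),\qquad r=\Big(\frac{4c}{\operatorname{cap}(T)}\Big)^{1/(d-2)}\quad(d>2).\tag{1.1}$$
Here $T$ is the unit $(d-1)$-disc, and $\operatorname{cap}(T)$ is the infimum of $\int|\nabla w|^2$ over $w\in C_0^\infty(\mathbb R^d)$ equal to $1$ on $T$.

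Let $\delta$ be a quarter of the least distance between the numbers $0,\alpha_1,\beta_1,\dots,\beta_m$. We use the parameters
$$a=(a_1,\dots,a_m)\in P_a=\prod_{j=1}^m[\beta_j-\delta,\beta_j+\delta],\qquad b=(b_0,\dots,b_{m-1})\in P_b=\prod_{j=1}^{m}[\alpha_j-\delta,\alpha_j+\delta],$$
and set $a_0=0$. Then $a_0<b_0<a_1<\dots<b_{m-1}<a_m$.

For $\rho\in(0,1/2)$ put $v_j=\rho^j$, $H_0=0$, $H_{j+1}=H_j+v_j$, $H=H_{m+1}$, and introduce the *rooms*
$$R_j=(0,1)\times(H_j,H_{j+1}),\qquad j=0,\dots,m.$$
Let $\varepsilon>0$ be small. The domain $W=W^\varepsilon(a)$ is obtained by removing from $\mathbb R^2$ the following screens and their translates by $\mathbb Z\times H\mathbb Z$.

* The segments $[0,1]\times\{H_j\}$, $j=1,\dots,m+1$, each with one window centred at $x_1=1/8$. Its conductance is $\varepsilon^2a_jv_j$ for $j<m$, and $\varepsilon^2a_mv_m/2$ for $j=m,m+1$.
* The segment $\{0\}\times[0,H_m]$. Thus $R_0,\dots,R_{m-1}$ are traps, while the horizontal translates of $R_m$ form an infinite *channel*.
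* Two *mirrors* $\Gamma_0,\Gamma_1$ in $R_m$, which we now define.

Let
$$p_i=\Big(\frac14+\frac i2,\ H_m+\frac{v_m}2+(-1)^i\frac{v_m}4\Big),\qquad i\in\mathbb Z.$$
The glide reflection $g(x_1,x_2)=(x_1+\frac12,\,2H_m+v_m-x_2)$ sends $p_i$ to $p_{i+1}$. Let $\ell=|p_1-p_0|$, and let $\varphi\in(0,\pi/2)$ be the angle between $p_0p_1$ and the vertical. The mirror $\Gamma_0$ is a closed circular arc with midpoint $p_0$, with centre vertically below $p_0$, and with radius
$$\mathsf R=\frac{\ell}{(1-\cos1)\cos\varphi}.\tag{1.2}$$
Put $\Gamma_i=g^i\Gamma_0$. We take $\Gamma_0$ so short that it lies in the upper half of $R_m$ and meets the broken line $\dots p_0p_1p_2\dots$ only at $p_0$. From now on the mirrors are understood to be removed from $R_m$.

The domain $\Omega^\varepsilon\subset\mathbb R^n$ is defined as follows.

* If $n=2$, we open in $W$, for each $j<m$, a window of conductance $\varepsilon^2(b_j-a_j)v_j/4$ at the midpoint of the vertical sides of $R_j$ and of its translates.
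* If $n\ge3$, we fix $h>0$ and cut $W\times\mathbb R^{n-2}$ by the *partitions* $\{x_i\in h\mathbb Z\}$, $i=3,\dots,n$. For each $j<m$ we open a window of conductance $\varepsilon^2h^{n-2}(b_j-a_j)v_j/(4(n-2))$ at the centre of every face of $R_j\times(0,h)^{n-2}$ that lies in a partition, and repeat these windows periodically.

In both cases $\Omega^\varepsilon$ is connected and periodic with respect to a rectangular lattice. Its complement consists of finitely many flat or cylindrical screens per cell.

**Theorem 1.1.** *Let $n\ge3$. There is $\rho$ such that, for every sufficiently small $\varepsilon$, one can choose $a\in P_a$, $b\in P_b$ and $h>0$ for which the domain $\Omega=\varepsilon\Omega^\varepsilon$ satisfies*
$$\sigma(\mathcal A_\Omega)=\Sigma .$$

**Theorem 1.2.** *Let $n=2$.*

*(i) There is $\rho$ such that, for every $L>\beta_m$ and every sufficiently small $\varepsilon$, one can choose $a\in P_a$ and $b\in P_b$ for which $\Omega=\varepsilon\Omega^\varepsilon$ satisfies*
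$$\sigma(\mathcal A_\Omega)\cap[0,L]=\Sigma\cap[0,L].$$
*The remaining gaps $(\alpha,\beta)$, if there are any, satisfy $\beta-\alpha\le C_N\alpha^{-N}$ for every $N$, where $C_N$ depends on $N$ and $\Omega$.*

*(ii) There is a connected periodic domain $\Omega\subset\mathbb R^2$ with $\sigma(\mathcal A_\Omega)=\Sigma$.*

**Corollary 1.1.** *Let $n\ge2$, and let $S\subset[0,\infty)$ be a closed set with finitely many components and no isolated points. Then $S$ is the spectrum of the Neumann Laplacian in a connected periodic domain of $\mathbb R^n$ if and only if $S$ is unbounded and contains $0$.*

*Proof.* The Neumann Laplacian is unbounded, and in a periodic domain the constant function is a Bloch eigenfunction with eigenvalue $0$. Conversely, such a set $S$ is either $[0,\infty)=\sigma(\mathcal A_{\mathbb R^n})$ or a set of the form $\Sigma$. ∎

**Remark 1.1.** An arbitrary infinite sequence of gaps cannot be prescribed. Testing on $\chi(x)e^{ikx_1}$ with a fixed $\chi\in C_0^\infty(X)$ gives $\operatorname{dist}(k^2,\sigma(\mathcal A_X))\le C(1+k)$ for every open set $X$. This rules out, for example, the gaps $(4^j,2\cdot4^j)$, $j\in\mathbb N$.

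**Remark 1.2.** The domain in Theorem 1.2(ii) has infinitely many teeth in each cell, and its cell operators do not have compact resolvent. We do not know whether finitely many screens suffice in the plane to obtain $\Sigma$ on the whole half-line.

## 2. Proof of Theorem 1.1

Subsections 2.1–2.3 cover $n=2$ as well. The constants $C$ may depend on $\rho$, but not on $\varepsilon$, $a$, $b$ or the quasi-momentum $\theta$. When $n\ge3$, all estimates are uniform for $h$ in compact subsets of $(0,\infty)$.

### 2.1. Preliminaries

For $\theta\in[-\pi,\pi]^n$, let $H^1_\theta$ be the space of functions that belong to $H^1$ on bounded parts of $\Omega^\varepsilon$ and are multiplied by $e^{i\theta_k}$ under translation by the $k$-th period. Their norms are taken over one cell. The form $\eta$ on $H^1_\theta$ has eigenvalues $\lambda_0(\theta)\le\lambda_1(\theta)\le\dots$, which are continuous in $\theta$. By Floquet–Bloch theory [11],
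$$\sigma(\mathcal A_{\Omega^\varepsilon})=\bigcup_{j\ge0}[\lambda_j^-,\lambda_j^+],\qquad\lambda_j^-=\min_\theta\lambda_j(\theta),\quad\lambda_j^+=\max_\theta\lambda_j(\theta),\tag{2.1}$$
and $\lambda_0^-=0$. The corresponding quantities for $W$ are denoted by $\mu_j(\theta_1,\theta_2)$ and $\mu_j^\pm$.

We use three elementary facts.

**(P1)** Closing windows or making further cuts enlarges the form domain, so it does not increase any eigenvalue.

**(P2)** The numbers $\lambda_j^\pm$ and $\mu_j^\pm$ depend continuously on $(a,b)$. Indeed, a small change of the radii of the windows is produced by a periodic map, radial near each window, whose bi-Lipschitz constant is close to $1$. It changes all Rayleigh quotients by a factor close to $1$.

**(P3)** Let $A$ be a Neumann Laplacian or one of its cell operators. If $w\neq0$ lies in the form domain and $|\eta[w,v]-\lambda(w,v)|\le\kappa\|w\|\,\|v\|_{H^1}$ for all $v$ in that domain, then some $\lambda'\in\sigma(A)$ satisfies $|\lambda'-\lambda|\le\kappa\sqrt{1+\lambda'}$. Indeed, the assumption says that $\|(A-\lambda)(A+1)^{-1/2}w\|\le\kappa\|w\|$.

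The next lemma explains the word "conductance". Let $U\subset\mathbb R^d$ be a fixed ball, split into halves $U^\pm$ by a flat screen with a concentric window $D$ of conductance $c$. Put $U_c=U^+\cup D\cup U^-$.

**Lemma 2.1.** *As $c\to0$, there exist $\psi\in H^1(U_c)$, equal to $\pm\frac12$ on the two hemispheres, and probability measures $M^\pm$ on these hemispheres with uniformly bounded densities, such that*
$$\tilde c:=\|\nabla\psi\|^2=c(1+o(1)),\qquad\|\psi\mp\tfrac12\|^2_{L_2(U^\pm)}\le Cc,\tag{2.2}$$
$$\|\nabla u\|^2_{L_2(U_c)}\ge\tilde c\,|M^+(u)-M^-(u)|^2\qquad\text{for all }u\in H^1(U_c).\tag{2.3}$$

*Proof.* Let $w$ minimize $\int_U|\nabla w|^2$ among the functions in $H_0^1(U)$ equal to $1$ on $D$, and let $\kappa$ be the minimum. By classical potential theory [12], $\kappa\sim2\pi/|\ln r|$ for $d=2$ and $\kappa\sim\operatorname{cap}(T)r^{d-2}$ for $d>2$. Hence $\kappa/4\sim c$ by (1.1).

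The function $w$ is even with respect to the screen. It is the Green potential in $U$ of a positive measure of mass $\kappa$ on $\overline D$. So its flux through each hemisphere is $\kappa/2$, and $|\partial_\nu w|\le C\kappa$ on $\partial U$. Define
$$\psi=\pm\tfrac12(1-w)\ \text{ in }U^\pm,\qquad dM^\pm=2\kappa^{-1}|\partial_\nu w|\,dS .$$
Then $\tilde c=\kappa/4$, and (2.2) follows from the Friedrichs inequality.

Let $v\in H^1(U_c)$ vanish near $\partial U$, and let $v^*$ be its reflection in the screen. Then
$$\int_{U_c}\nabla v\cdot\nabla\psi=-\frac12\int_{U^+}\nabla(v-v^*)\cdot\nabla w=0,$$
because the even extension of $(v-v^*)|_{U^+}$ vanishes on $D$ and is an admissible variation of $w$. Applying Green's formula near $\partial U$, we get, for any $u\in H^1(U_c)$,
$$\int_{U_c}\nabla u\cdot\nabla\psi=\tilde c\,\big(M^+(u)-M^-(u)\big).$$
The Cauchy–Schwarz inequality gives (2.3). ∎

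For $n\ge3$, a window $D$ of $W$ gives the opening $D\times(0,h)^{n-2}$. We apply the planar lemma on each slice and integrate. Then (2.2) and (2.3) hold in $U_c\times(0,h)^{n-2}$, with $c$ and $\tilde c$ multiplied by $h^{n-2}$ and with $M^\pm$ averaged over the slices.

### 2.2. Asymptotic behaviour of the first bands

Set
$$\gamma(\theta)=\sin^2\frac{\theta_1}2\quad(n=2),\qquad\gamma(\theta)=\frac1{n-2}\sum_{i=3}^n\sin^2\frac{\theta_i}2\quad(n\ge3).$$
Put $d_j(\theta)=a_j+\gamma(\theta)(b_j-a_j)$ for $j<m$, and $d_m(\theta)=a_m$. Then $d_0<d_1<\dots<d_m$.

Let $B_j=R_j\times(0,h)^{n-2}$, so that $B_j=R_j$ if $n=2$. Given $z\in\mathbb C^{m+1}$, assign the value $|B_j|^{-1/2}z_j$ to $B_j$ and extend these values $\theta$-periodically. Over the openings of one cell, add up the conductance times the squared modulus of the jump. The sum equals $\varepsilon^2Q_\theta[z]$, where
$$\begin{aligned}Q_\theta[z]={}&\sum_{j=1}^{m-1}a_j\Big|z_j-\sqrt{\tfrac{v_j}{v_{j-1}}}\,z_{j-1}\Big|^2+\gamma(\theta)\sum_{j=0}^{m-1}(b_j-a_j)|z_j|^2\\&+\frac{a_m}2\Big|z_m-\sqrt{\tfrac{v_m}{v_{m-1}}}\,z_{m-1}\Big|^2+\frac{a_m}2\Big|z_m-\sqrt{\tfrac{v_m}{v_0}}\,e^{i\theta_2}z_0\Big|^2 .\end{aligned}$$
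All the square roots are at most $\sqrt\rho$. We **fix** $\rho$ so small that
$$\Big|Q_\theta[z]-\sum_{j=0}^md_j(\theta)|z_j|^2\Big|\le\frac\delta2|z|^2\tag{2.4}$$
for all $a,b,\theta,z$. For use in Section 3, we require (2.4) to hold also when $v_0=1$ is replaced by any number in $[\frac12,1]$.

**Lemma 2.2.** *For all sufficiently small $\varepsilon$ and all $(a,b)\in P_a\times P_b$,*
$$|\varepsilon^{-2}\lambda_j^--a_j|\le\delta\quad(1\le j\le m),\qquad|\varepsilon^{-2}\lambda_j^+-b_j|\le\delta\quad(0\le j<m).\tag{2.5}$$

*Proof.* Surround the openings by fixed disjoint neighbourhoods of the kind described in Subsection 2.1, away from the other screens.

*Upper bound.* Given $z$, let $u=|B_j|^{-1/2}z_j$ in $B_j$ outside these neighbourhoods. In a neighbourhood joining rooms with values $y^+$ and $y^-$, let
$$u=\tfrac12(y^++y^-)+(y^+-y^-)\psi .$$
Then $u\in H^1_\theta$, provided that $z_m=0$ or $\theta_1=0$. By (2.2),
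$$\|\nabla u\|^2=(1+o(1))\,\varepsilon^2Q_\theta[z],\qquad\|u\|^2=(1+o(1))\,|z|^2 .$$
Take the $(j+1)$-dimensional space of those $z$ with $z_i=0$ for $i>j$. By (2.4) and the min-max principle,
$$\lambda_j(\theta)\le\varepsilon^2(d_j(\theta)+\delta)\qquad\text{if }j<m,\text{ or if }j=m\text{ and }\theta_1=0.\tag{2.6}$$

*Lower bound.* Given $u\in H^1_\theta$, put $z_j=|B_j|^{-1/2}\int_{B_j}u\,dx$. The Poincaré inequality gives
$$\|u\|^2\le|z|^2+C\|\nabla u\|^2 .$$
By the trace and Poincaré inequalities, each $M^\pm(u)$ differs from the mean of $u$ over the corresponding room by at most $C\|\nabla u\|$. Summing (2.3) over the openings and using the triangle inequality, we obtain
$$\varepsilon\,Q_\theta[z]^{1/2}\le(1+o(1))\|\nabla u\| .$$

Suppose that $\|\nabla u\|^2\le\varepsilon^2(d_j(\theta)-\delta)\|u\|^2$ on a subspace of dimension $j+1$, where $j\le m$. On this subspace $|z|^2\ge(1-o(1))\|u\|^2$. So the map $u\mapsto z$ is injective there, and $Q_\theta[z]\le(d_j(\theta)-\delta+o(1))|z|^2$ on its image. For small $\varepsilon$ this contradicts (2.4). Hence
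$$\lambda_j(\theta)\ge\varepsilon^2(d_j(\theta)-\delta)\qquad\text{for all }\theta\text{ and all }j\le m.\tag{2.7}$$

Finally, $0\le\gamma\le1$, $\gamma(0)=0$ and $\gamma(\pi,\dots,\pi)=1$. So (2.6) and (2.7) imply (2.5). ∎

The band with index $m$ is much longer. Take $\theta_1=\pi$ and close all windows of $W$. The cell operator splits into the Neumann Laplacians of $R_0,\dots,R_{m-1}$ and the antiperiodic problem in $R_m$. Its kernel has dimension $m$. Let $\lambda_*>0$ be its next eigenvalue, which depends only on $\rho$ and $m$. By (P1),
$$\mu_m^+\ge\lambda_*,\qquad\text{and}\qquad\lambda_m^+\ge\lambda_*\ \text{ if }n=2.\tag{2.8}$$

### 2.3. Asymptotic behaviour of high gaps

**Lemma 2.3.** *Let $X$ be $W$ or the planar domain $\Omega^\varepsilon$. For every $N$ there is $C_N$, independent of the windows, such that*
$$\operatorname{dist}(\lambda,\sigma(\mathcal A_X))\le C_N\lambda^{-N}\qquad\text{for all }\lambda\ge1.$$

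*Proof.* We may assume that $\lambda=k^2$ is large. Put $\tau=k^{-1/2}$. We construct an approximate Bloch wave concentrated on the broken line $\dots p_0p_1p_2\dots$.

*Step 1: propagation.* Choose Cartesian coordinates $(s,y)$ with origin $p_0$, such that $p_1=(\ell,0)$ and the $y$-axis has a positive $x_1$-component. Let $Y=y/\tau$. For $u=e^{iks}V(s,Y)$,
$$(\Delta+k^2)u=ke^{iks}\big(2i\partial_s+\partial_Y^2+\tau^2\partial_s^2\big)V.\tag{2.9}$$
Set
$$q_0=\frac{e^{i}-1}{\ell},\qquad q(s)=\frac{q_0}{1+sq_0},\qquad\mathcal G_s=\big\{P(Y)e^{iq(s)Y^2/2}:\ P\text{ a polynomial}\big\}.$$
Then $\operatorname{Im}q(s)>0$ and $q'=-q^2$. Hence
$$(2i\partial_s+\partial_Y^2)\big(Pe^{iqY^2/2}\big)=\big(2iP_s+2iqYP_Y+iqP+P_{YY}\big)e^{iqY^2/2}.$$
So the equation $(2i\partial_s+\partial_Y^2)V=G$ with $G(s,\cdot)\in\mathcal G_s$ is a triangular system of linear ordinary differential equations for the coefficients of $P$. When $G=0$, the degree $j$ of $P$ is preserved and the leading coefficient is multiplied by $(1+sq_0)^{-j-1/2}$.

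It follows that each formal series $f=\sum\tau^jf_j$ with $f_j\in\mathcal G_0$ determines a unique formal series $V=\sum\tau^jV_j$ such that $V_j(s,\cdot)\in\mathcal G_s$, $V(0,\cdot)=f$, and the right-hand side of (2.9) vanishes.

*Step 2: reflection.* Let $(\tilde s,\tilde y)=(s,y)\circ g^{-1}$. Parametrize $\Gamma_1$ by the arc length $\xi$ measured from $p_1$ in the direction of increasing $x_1$. Let $\nu$ be its upward normal. On $\Gamma_1$,
$$s=\ell+\xi\sin\varphi-\frac{\xi^2\cos\varphi}{2\mathsf R}+O(\xi^3),\qquad\tilde s=\xi\sin\varphi+\frac{\xi^2\cos\varphi}{2\mathsf R}+O(\xi^3),$$
$$y,\ \tilde y=\xi\cos\varphi+O(\xi^2),\qquad-\partial_\nu s,\ \partial_\nu\tilde s=\cos\varphi+O(\xi).$$
Substitute $\xi=\tau Z/\cos\varphi$ and expand in powers of $\tau$. This gives
$$\partial_\nu u=-ik\cos\varphi\;e^{ik(\ell+\xi\sin\varphi)}(\mathcal Bf)(Z),\qquad\partial_\nu(u\circ g^{-1})=ik\cos\varphi\;e^{ik\xi\sin\varphi}(\tilde{\mathcal B}f)(Z),\tag{2.10}$$
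where $\mathcal B=\sum\tau^j\mathcal B_j$ and $\tilde{\mathcal B}=\sum\tau^j\tilde{\mathcal B}_j$ are formal series of linear operators. With $F=2/(\mathsf R\cos\varphi)$, their leading terms are
$$\mathcal B_0f=e^{-iFZ^2/4}V_0(\ell,Z),\qquad\tilde{\mathcal B}_0f=e^{iFZ^2/4}f(Z).$$
By Taylor's formula, the higher terms are polynomials times the same Gaussians.

We have $1+\ell q_0=e^i$. By (1.2),
$$q(\ell)-q_0=\frac{2-2\cos1}{\ell}=F .$$
So the two Gaussians coincide, and all $\mathcal B_j$, $\tilde{\mathcal B}_j$ map $\mathcal G_0$ into $e^{iFZ^2/4}\mathcal G_0$. As $\tilde{\mathcal B}_0$ is a bijection between these spaces, $\mathcal M=\tilde{\mathcal B}^{-1}\mathcal B=\sum\tau^j\mathcal M_j$ is a formal series of operators in $\mathcal G_0$.

By Step 1, $\mathcal M_0$ is triangular with respect to the degree, with diagonal entries $e^{-i(j+1/2)}$, $j\ge0$. These numbers are distinct, so $\mathcal G_0$ has a basis of eigenvectors of $\mathcal M_0$ with simple eigenvalues. We now solve
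$$\mathcal Mf=\omega f,\qquad\omega=\sum\tau^j\omega_j,\qquad f_0=e^{iq_0Y^2/2},\quad\omega_0=e^{-i/2}.$$
At order $\tau^j$ the equation prescribes $(\mathcal M_0-\omega_0)f_j-\omega_jf_0$ in terms of earlier coefficients. It is solvable, because the range of $\mathcal M_0-\omega_0$ is complementary to $f_0$. By (2.10), with $\varrho=e^{ik\ell}\omega$, the normal derivative of $u+\varrho\,u\circ g^{-1}$ vanishes formally on $\Gamma_1$.

*Step 3: truncation.* Truncate $V$ and $\omega$ after the term $\tau^J$. Fix $y_0>0$ so small that both $\Gamma_0$ and $\Gamma_1$ cross the strip $|y|<y_0$, and let $\Pi$ be the part of the strip between them. We may assume that $\Pi$ lies inside the channel, meets no other screen, and overlaps $g\Pi$ only near $p_1$.

Take $\chi\in C_0^\infty(-y_0,y_0)$ equal to $1$ near $0$. Let $u_0=\chi(y)e^{iks}V$ in $\Pi$ and $u_0=0$ elsewhere, and put $u_i=u_0\circ g^{-i}$. These functions jump only across the mirrors, so they belong to $H^1(X)$. We have
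$$\|(\Delta+k^2)u_0\|_{L_2(\Pi)}+\|\partial_\nu(u_0+\varrho u_1)\|_{L_2(\Gamma_1)}=O(\tau^{J-1}).\tag{2.11}$$
The first term is estimated by (2.9). For the second we use Taylor's formula where $|Z|\le\tau^{-1/4}$, and the Gaussian decay elsewhere. The cut-off contributes exponentially small terms.

Next we show that $|\varrho|$ is close to $1$. The flux of $u_0$ through the middle of $\Pi$ is
$$\Phi=\operatorname{Im}\int\bar u_0\,\partial_su_0\big|_{s=\ell/2}\,dy=\tau^{-1}\big(\|V_0(\ell/2,\cdot)\|^2+O(\tau)\big).$$
Apply Green's formula to the bounded function $u_0+\varrho u_1$ in the part of $\Pi\cup g\Pi$ between $s=\ell/2$ and $\tilde s=\ell/2$, and take imaginary parts. By (2.11), $(|\varrho|^2-1)\Phi=O(\tau^{J-1})$. Hence $|\varrho|=1+O(\tau^J)$. If we replace $\varrho$ by $\varrho/|\varrho|$, then (2.11) holds with $O(\tau^{J-2})$.

Now let $w=\sum_{i\in\mathbb Z}\varrho^iu_i$, repeated in all channels. Then $w\in H^1_\theta$ with $e^{i\theta_1}=\varrho^2$ and $\theta_2=0$, and $\|w\|^2\ge\tau/C$. Integration by parts and the trace inequality on the mirrors give
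$$|\eta[w,v]-k^2(w,v)|\le C\tau^{J-3}\|w\|\,\|v\|_{H^1},\qquad v\in H^1_\theta .$$
Nothing in this construction depends on the windows. Since $J$ is arbitrary, (P3) completes the proof. ∎

**Lemma 2.4.** *There is $t_0>0$, independent of $\varepsilon$ and $a$, with the following property. If $\mu_m^-\le\lambda_*/2$, then for some $t\in[t_0,2t_0]$*
$$[\mu_m^-,\infty)\subset\bigcup_{l=0}^\infty\big(\sigma(\mathcal A_W)+tl^2\big).\tag{2.12}$$

*Proof.* Close all windows, cut along the boundary of the cell, and extend the two mirrors horizontally up to that boundary. The cell splits into finitely many fixed Lipschitz domains. By (P1) and Weyl's bound, at most $C\Lambda$ indices $j$ satisfy $\mu_j^-\le2\Lambda$, for any $\Lambda\ge2$.

The left edge of every gap is one of the numbers $\mu_j^+$. So at most $C\Lambda$ gaps meet $[\Lambda/2,2\Lambda]$. By Lemma 2.3, applied at its midpoint, each of them has length at most $C\Lambda^{-4}$.

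Let $K\ge2$. Call $t\in(0,K/2]$ *bad* if, for some $\lambda\ge K$, neither $\lambda$ nor $\lambda-t$ lies in $\sigma(\mathcal A_W)$. Suppose that $\lambda\in[\Lambda,2\Lambda]$, where $\Lambda=2^iK$. Then $t$ belongs to the difference set $G-G'$ of two gaps meeting $[\Lambda/2,2\Lambda]$. There are at most $C\Lambda^2$ such sets, each of length at most $C\Lambda^{-4}$. Summing over $i\ge0$, we see that the bad set has measure at most $C_1K^{-2}$.

Put $t_0=\lambda_*^2/(72K)$, and fix $K$ so large that $C_1K^{-2}<t_0\le K/4$. Then some $t\in[t_0,2t_0]$ is not bad. For this $t$, the terms $l=0,1$ in (2.12) cover $[K,\infty)$.

Now let $\mu_m^-\le\lambda\le K$. Take the largest $l$ with $tl^2\le\lambda-\mu_m^-$. Then
$$\mu_m^-\le\lambda-tl^2<\mu_m^-+t(2l+1)\le\frac{\lambda_*}2+3\sqrt{tK}\le\lambda_* .$$
By (2.8), $\lambda-tl^2\in[\mu_m^-,\mu_m^+]\subset\sigma(\mathcal A_W)$. ∎

### 2.4. End of the proof of Theorem 1.1

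Let $n\ge3$ and write $t=\pi^2/h^2$. We only consider those $h$ for which $t\in[t_0,2t_0]$. Take $\varepsilon$ so small that Lemma 2.2 holds for all these $h$, and
$$\varepsilon^2(\beta_m+2\delta)<\min\{t_0,\lambda_*/2\}.\tag{2.13}$$

Let $\phi$ be a Bloch eigenfunction in $W$ with eigenvalue $\mu$. The function $\phi(x_1,x_2)\cos(\pi lx_3/h)$ is continuous across all partitions, and its normal derivative vanishes on them. It is therefore a Bloch eigenfunction in $\Omega^\varepsilon$ with eigenvalue $\mu+tl^2$, whatever the windows in the partitions are. Thus, for all $b$,
$$\bigcup_{l=0}^\infty\big(\sigma(\mathcal A_W)+tl^2\big)\subset\sigma(\mathcal A_{\Omega^\varepsilon}).\tag{2.14}$$

The case $l=0$ also shows that $\lambda_j^-\le\mu_j^-$. On the other hand, closing the windows in the partitions and separating variables gives $\lambda_j^-\ge\min\{\mu_j^-,t\}$. For $j\le m$ we have $\lambda_j^-<t$ by (2.5) and (2.13). Hence
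$$\lambda_j^-=\mu_j^-\qquad(0\le j\le m).\tag{2.15}$$
So these edges depend on $a$, but not on $b$ or $h$. This allows us to choose the parameters one after another.

*Choice of $a$.* By (2.5), (2.15) and (P2), the map
$$a\mapsto\big(\beta_j+a_j-\varepsilon^{-2}\mu_j^-\big)_{j=1}^m$$
sends $P_a$ continuously into itself. By Brouwer's theorem it has a fixed point. For this $a$ we have $\mu_j^-=\varepsilon^2\beta_j$, $j=1,\dots,m$. The domain $W$ is now fixed.

*Choice of $h$.* By (2.13), Lemma 2.4 applies. Take $t$ from that lemma and put $h=\pi/\sqrt t$. By (2.14), $[\varepsilon^2\beta_m,\infty)\subset\sigma(\mathcal A_{\Omega^\varepsilon})$ for every $b\in P_b$.

*Choice of $b$.* The map
$$b\mapsto\big(\alpha_{j+1}+b_j-\varepsilon^{-2}\lambda_j^+\big)_{j=0}^{m-1}$$
sends $P_b$ continuously into itself. At a fixed point, $\lambda_j^+=\varepsilon^2\alpha_{j+1}$ for $j=0,\dots,m-1$.

The first $m$ bands are now $\varepsilon^2[0,\alpha_1]$ and $\varepsilon^2[\beta_j,\alpha_{j+1}]$, $1\le j<m$. All other bands lie in $[\varepsilon^2\beta_m,\infty)$ and fill this half-line. By (2.1), $\sigma(\mathcal A_{\Omega^\varepsilon})=\varepsilon^2\Sigma$. Scaling the domain by $\varepsilon$ multiplies the spectrum by $\varepsilon^{-2}$. Theorem 1.1 is proved. ∎

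## 3. The planar case and 2D photonic crystals

### 3.1. Proof of Theorem 1.2(i)

Take $\varepsilon$ so small that Lemma 2.2 holds and $\varepsilon^2L<\lambda_*$. Combine the two maps of Subsection 2.4, with $\lambda_j^-$ in place of $\mu_j^-$, into one continuous map of $P_a\times P_b$ into itself. At a fixed point,
$$\lambda_j^-=\varepsilon^2\beta_j,\qquad\lambda_{j-1}^+=\varepsilon^2\alpha_j\qquad(1\le j\le m).\tag{3.1}$$
By (2.8), the band with index $m$ contains $\varepsilon^2[\beta_m,L]$. After scaling this gives the first assertion. The second follows from Lemma 2.3. ∎

### 3.2. Proof of Theorem 1.2(ii)

We omit the mirrors and replace $R_0=(0,1)^2$ by a comb $R_0'\subset R_0$. Put $K=(3\pi/4)^2<\pi^2$. For $0<w_0\le1/4$ let
$$E_0=(0,1)\times(0,1-w_0),\qquad E=E_0\cup\big((0,\tfrac14)\times(0,1)\big).$$
Let $u\in H^1(E)$ have zero mean over $E_0$. The Poincaré and trace inequalities in $E_0$, together with integration along vertical segments in $E\setminus E_0$, give
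$$\|u\|^2_{L_2(E)}\le(\pi^{-2}+Cw_0)\|\nabla u\|^2_{L_2(E)},$$
with $C$ independent of $w_0$. Fix $w_0$ so that $\pi^{-2}+Cw_0<K^{-1}$.

Let $(l_i)_{i\ge1}$ be a dense sequence in $(0,2/3)$. Let $J_i\subset(1-w_0,1)$ be open intervals with disjoint closures and lengths $w_i$, to be chosen below. Set
$$T_i=[\tfrac14,\tfrac14+l_i)\times J_i,\qquad R_0'=E\cup\bigcup_{i\ge1}T_i .$$
On an interval of length $l_i$ one has $\|u-u(0)\|\le(2l_i/\pi)\|u'\|$, and $2l_i/\pi<K^{-1/2}$. The trace map $H^1(E)\to L_4(\partial E)$ is bounded. Hence, for $u\in H^1(R_0')$ with zero mean over $E_0$,
$$\|u\|^2_{L_2(T_i)}\le K^{-1}\|\nabla u\|^2_{L_2(T_i)}+C_i\int_{J_i}|u(\tfrac14,x_2)|^2dx_2\le K^{-1}\|\nabla u\|^2_{L_2(T_i)}+C_i'w_i^{1/2}\|\nabla u\|^2_{L_2(E)},$$
where $C_i$ and $C_i'$ do not depend on $w_i$. Choose the $w_i$ so that $\sum C_i'w_i^{1/2}\le K^{-1}-\pi^{-2}-Cw_0$. Then, for all such $u$,
$$\|u\|^2_{L_2(R_0')}\le K^{-1}\|\nabla u\|^2_{L_2(R_0')}.\tag{3.2}$$

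Let $X$ be the planar domain $\Omega^\varepsilon$ modified in this way in every cell. The windows keep their positions, and $v_0$ is replaced by $|R_0'|\in[\frac12,1]$ in their conductances. Then $X$ is connected and periodic.

The cell operators of $X$ no longer have compact resolvent, so we define $\lambda_j(\theta)$ as their min-max values. These are continuous in $\theta$ and belong to $\sigma(\mathcal A_X)$. Below $\lambda_m^-$, the spectrum consists of the values of $\lambda_0,\dots,\lambda_{m-1}$.

The proofs of (P2) and Lemma 2.2 remain valid. Indeed, they use only the min-max principle, trace inequalities near the windows, and the Poincaré inequality in each room, which for $R_0'$ follows from (3.2). So for small $\varepsilon$ we again obtain (3.1), and we may assume that $\varepsilon^2\beta_m<K$.

Close all windows and take $\theta_1=\pi$. The non-zero spectrum of $R_0'$ lies in $[K,\infty)$ by (3.2), and that of each other room lies in $[\pi^2,\infty)$. Hence $\lambda_m^+\ge K$, and
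$$\sigma(\mathcal A_X)\cap[0,K]=\varepsilon^2\Sigma\cap[0,K].$$

Finally, let $\lambda\ge K$. Choose a subsequence along which $k_i=\pi/(2l_i)\to\sqrt\lambda$. Put $u_i=w_i^{-1/2}\sin\big(k_i(x_1-\frac14)\big)$ in $T_i$ and $u_i=0$ elsewhere. Then $u_i\in H^1(X)$ and $\|u_i\|^2=l_i/2$. For every $v\in H^1(X)$,
$$|\eta[u_i,v]-k_i^2(u_i,v)|=k_iw_i^{-1/2}\Big|\int_{J_i}v(\tfrac14,x_2)\,dx_2\Big|\le Ck_iw_i^{1/4}\|v\|_{H^1(X)}.$$
Since $w_i\to0$, (P3) gives $\lambda\in\sigma(\mathcal A_X)$. Thus $\sigma(\mathcal A_X)=\varepsilon^2\Sigma$, and $\Omega=\varepsilon X$ is the required domain. ∎

### 3.3. Application to 2D photonic crystals

Let $\Omega$ be the domain of Theorem 1.2(i). Fill $\Omega\times\mathbb R$ with a dielectric of unit permittivity and permeability, and let the screens be perfect conductors. We use the standard reduction for waves travelling in the plane (see [8, Section 3], where it is derived formally, and [9]). It states that $\omega$ is in the Maxwell spectrum exactly when $\omega^2$ is in the spectrum of the Neumann or the Dirichlet Laplacian in $\Omega$.

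The right half of the upper side of each room lies on a screen. By the Friedrichs inequality and scaling, the Dirichlet spectrum lies in $[c\varepsilon^{-2},\infty)$, where $c>0$ does not depend on $\varepsilon$. So, for small $\varepsilon$, the gaps of the crystal in $[-\sqrt L,\sqrt L]$ are exactly the $2m$ intervals $\pm(\sqrt{\alpha_j},\sqrt{\beta_j})$.
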